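\documentclass[reqno,a4paper,10pt]{amsart}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage[width=15cm,height=22cm,centering]{geometry}
\usepackage{amssymb,booktabs,array}
\usepackage[hidelinks]{hyperref}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\GL}{\mathsf{GL}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spn}{span}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{thmx}{Theorem}
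\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[A short classification of (3,2)-kinematical Lie algebras]{A short proof of the classification of\\ (3,2)-kinematical Lie algebras with $d\geq 3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Figueroa-O'Farrill and Lorenzo-Naveiro have classified the $(3,2)$-kinematical Lie algebras with $d\geq 3$, up to isomorphisms that preserve the rotations. We give a short, self-contained proof of their result, including the completeness and irredundancy of their tables. The algebras peculiar to $d=3$ turn out to be the semidirect products $(\so(3)\otimes\RR[\xi]/(p))\rtimes\fb$, with $p$ a cubic polynomial and $\fb$ a Bianchi Lie algebra. All the others come from a two-dimensional representation of $\fb$ and an eigenvector problem.
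\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The classification of kinematical Lie algebras began with Bacry and L\'evy-Leblond \cite{BLL}. It was completed in four spacetime dimensions by Bacry and Nuyts \cite{BN} and is now known in every dimension; see the summary \cite{F}. These algebras consist of rotations, two vectors and one scalar. Spacetimes with a distinguished spatial direction call for further scalars, and Figueroa-O'Farrill and Lorenzo-Naveiro \cite{FL} have recently settled the case of three scalars for $d\geq3$. The terminology is Morand's \cite{M}.

\begin{definition}
Let $V$ be a euclidean space of dimension $d\geq3$. A \textbf{$(3,2)$-kinematical Lie algebra} (KLA) is a real Lie algebra $\g$ which contains $\so(V)$ as a subalgebra and decomposes under it as
\[
\g=\so(V)\oplus(V\otimes W)\oplus\fb ,
\]
where $W=\RR^2$ and $\fb$ are trivial modules and $\dim\fb=3$. Two such algebras are \textbf{relatively isomorphic} if some isomorphism between them maps $\so(V)$ onto $\so(V)$.
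\end{definition}

The space $\fb$ is the centraliser of $\so(V)$. It is therefore a subalgebra, and so is $\h=\so(V)\oplus\fb$. Our conventions for the Bianchi types of $\fb$ are in Appendix~\ref{app}.

To state the classification, let $e_1,e_2$ be the standard basis of $W$, let $\omega$ be the area form with $\omega(e_1,e_2)=1$, and define $u\curlywedge v\in\so(V)$ by $(u\curlywedge v)v'=\langle v,v'\rangle u-\langle u,v'\rangle v$. A representation $\rho\colon\fb\to\gl(W)$ makes $V\otimes W$ an $\h$-module. Take $z\in\fb$ and a symmetric bilinear map $\sigma\colon W\times W\to W$, with $\sigma=0$ unless $d=3$. We write $\g(\rho,z,\sigma)$ for $\h\oplus(V\otimes W)$ with the bracket given by that of $\h$, by the module structure, and by
\begin{align}
[u\otimes w,v\otimes w']&=\alpha(w,w')\,u\curlywedge v+\langle u,v\rangle\,\omega(w,w')\,z+(u\times v)\otimes\sigma(w,w'),\label{eq:bracket}\\
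\alpha(w,w')&=\omega(\rho(z)w,w').\label{eq:alpha}
\end{align}
Our $z$ is the element $\varphi(e_1\wedge e_2)$ of \cite{FL}. The Lie algebras $\g(\rho,0,0)$ are called \emph{split abelian extensions}. The following are the two classification theorems of \cite{FL}. Our tables have the same entries and labels as theirs, in condensed form.

\begin{thmx}\label{thm:A}
A $(3,2)$-KLA $\g$ with $d>3$ belongs to exactly one of the following classes.
\begin{enumerate}
\item[(I)] $V\otimes W$ is abelian. Then $\g$ is relatively isomorphic to $\g(\rho,0,0)$ for exactly one $\rho$ in Table~\ref{tab:reps}.
\item[(II)] $[V\otimes W,V\otimes W]$ is nonzero and lies in $\fb$. Then $\g$ is relatively isomorphic to $\g(\rho,z,0)$ for exactly one entry in the upper part of Table~\ref{tab:z}.
\item[(III)] $[V\otimes W,V\otimes W]$ lies in $\h$ and projects nontrivially to both $\so(V)$ and $\fb$. Then $\g$ is relatively isomorphic to $\g(\rho,z,0)$ for exactly one entry in the lower part of Table~\ref{tab:z}.
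\end{enumerate}
\end{thmx}

For $d=3$ the $\so(V)$-invariant complement $V\otimes W$ of $\h$ is not unique. We then say that $\g$ is in class (I), (II) or (III) if the defining condition holds for some choice of complement.

\begin{thmx}\label{thm:B}
A $(3,2)$-KLA $\g$ with $d=3$ belongs to exactly one of four classes. These are \textup{(I)}, \textup{(II)} and \textup{(III)}, for which the conclusions of Theorem~\ref{thm:A} hold, and the following one.
\begin{enumerate}
\item[(IV)] Some choice of $V\otimes W$ is a nonabelian ideal, and $\g$ is not relatively isomorphic to a split abelian extension. Then $\g$ is relatively isomorphic to $\g(\rho,0,\sigma)$ for exactly one entry in Table~\ref{tab:sigma}.
\end{enumerate}
\end{thmx}

The proofs also show that every entry of the tables defines a Lie algebra of the stated class.

The proof in \cite{FL} is the only one known to us. It lists all subalgebras of $\gl(2,\RR)$ and then works through $59$ families of representations, computing the invariant tensors and the stabiliser group of each and then the orbits of these groups. For $d=3$ it also uses a Chevalley--Eilenberg cocycle and the invariant theory of binary cubics. We replace this work by three observations.
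\begin{enumerate}
\item For $d=3$ one should not separate the rotations from the vectors. Together they form $V\otimes A$ for a three-dimensional unital commutative algebra $A$. If some $a\in A$ has $1,a,a^2$ independent, two instances of the Jacobi identity give $A\cong\RR[\xi]/(p)$. Otherwise, completing the square puts the bracket in the form that it has for $d>3$ (Section~\ref{sec:structure}).
\item A solvable Bianchi algebra is described by a $2\times2$ matrix $D$. Its representations with abelian image reduce to Jordan forms, and with one exception the others come from eigenvectors of the transpose of $D$ (Sections~\ref{sec:gl2} and~\ref{sec:reps}).
\item For nonabelian $\fb$, a nonzero $z$ is an eigenvector of $D$. Given $\rho$, its only invariants are the vanishing of $\rho(z)$ and possibly a sign, and one lemma settles this for all representations (Section~\ref{sec:class}).
\end{enumerate}
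Section~\ref{sec:iso} supplies the isomorphism criteria. Beyond linear algebra, we use only Bianchi's list, Lie's theorem on solvable algebras and the description of the invariant tensors of $\so(V)$.

Several ingredients have earlier sources. Sections~\ref{sec:generic} and~\ref{sec:iso} are shortened versions of the corresponding arguments of \cite{FL}. The algebra $A$ is the one introduced by Tits \cite{T}, who showed that it is a Jordan algebra; see \cite{BCCE} for a modern account. We prove directly the little that we need of this. Sorting three-dimensional unital algebras by the existence of an element of degree three is a familiar device, used in \cite[\S4]{KSTT} and, for Jordan algebras, in \cite[\S5]{HMRS}. Kim \cite[\S3.1]{K} describes one of the exceptional kinematical algebras with a single scalar by means of $\so(3)\otimes\RR[s]/(s^2-1)$. Finally, it is to be expected that cubic algebras can stand in for the binary cubics of \cite{FL}, in view of the Delone--Faddeev correspondence \cite[\S2]{BST}, which we do not use.

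\section{The bracket of a (3,2)-kinematical Lie algebra}\label{sec:structure}

Every $\so(V)$-invariant tensor is a linear combination of products of the inner product and the volume form \cite[Chapter~II]{W}. We use the following consequences.
\begin{itemize}
\item Equivariant endomorphisms of $V$ are scalars, and invariant bilinear forms are multiples of the inner product.
\item For $d=3$, equivariant bilinear maps $V\times V\to V$ are multiples of the cross product. For $d>3$ they vanish, and $V$ does not occur in $\so(V)$.
\item Equivariant bilinear maps $V\times V\to\so(V)$ are spanned by $u\curlywedge v$ and, if $d=4$, by $\star(u\wedge v\wedge\cdot\,)$.
\end{itemize}

\subsection{Generic case: $d>3$}\label{sec:generic}

Given a representation $\rho\colon\fb\to\gl(W)$, call $z\in\fb$ \emph{admissible} if
\begin{equation}\label{eq:adm}
[B,z]=\tr\rho(B)\,z\qquad\text{for all }B\in\fb .
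\end{equation}

\begin{lemma}\label{lem:jacobi}
Let $d\geq3$ and $\sigma=0$, and let $\alpha$ be any bilinear form on $W$. Then \eqref{eq:bracket} makes $\h\oplus(V\otimes W)$ a Lie algebra if and only if $z$ is admissible and $\alpha$ is given by \eqref{eq:alpha}.
\end{lemma}

\begin{proof}
Recall that $\omega(Xw,w')+\omega(w,Xw')=(\tr X)\,\omega(w,w')$ for $X\in\gl(W)$, and put $Z=\rho(z)$. Skew-symmetry of the bracket means that $\alpha$ is symmetric. The Jacobi identity holds when at least two arguments lie in $\h$. With exactly one argument in $\h$, it says that $z$ is admissible and that $\alpha$ is $\fb$-invariant. For three arguments $v_i\otimes w_i$ it reads
\[
\sum_{\text{cyclic}}\langle v_1,v_2\rangle\,v_3\otimes\bigl(\omega(w_1,w_2)Zw_3-\alpha(w_3,w_2)w_1+\alpha(w_3,w_1)w_2\bigr)=0 .
\]
Taking $v_1=v_2\perp v_3$ shows that this holds precisely when the expression in parentheses vanishes identically. By Cramer's rule, $\omega(w_1,w_2)w=\omega(w,w_2)w_1-\omega(w,w_1)w_2$, that is equivalent to \eqref{eq:alpha}.

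It remains to see that the form \eqref{eq:alpha} is symmetric and invariant when $z$ is admissible. Putting $B=z$ in \eqref{eq:adm} gives $\tr Z=0$, whence symmetry. For $X=\rho(B)$ we have
\[
\alpha(Xw,w')+\alpha(w,Xw')=\omega\bigl(((\tr X)Z-[X,Z])w,\,w'\bigr)=0.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:generic}
For $d>3$, the $(3,2)$-KLAs are the algebras $\g(\rho,z,0)$ with $z$ admissible.
\end{proposition}

\begin{proof}
For $B\in\fb$, the map $\ad B$ commutes with $\so(V)$. It therefore preserves $V\otimes W$ and acts there as $\id\otimes\rho(B)$, for some representation $\rho$. By equivariance and skew-symmetry, the bracket on $V\otimes W$ has the form \eqref{eq:bracket} with $\sigma=0$ and some $\alpha$ and $z$, except that for $d=4$ there may be an extra term $\beta(w,w')\star(u\wedge v\wedge\cdot\,)$ with $\beta$ symmetric. For orthonormal $v_1,v_2,v_3$, the Jacobi identity for the three elements $v_i\otimes w$ reads $3\beta(w,w)\star(v_1\wedge v_2\wedge v_3)\otimes w=0$. So $\beta=0$ and Lemma~\ref{lem:jacobi} applies.
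\end{proof}

\subsection{Case $d=3$}

Identify $\so(V)$ with $(V,\times)$, so that $u\curlywedge v$ becomes $-u\times v$. Then $\g=(V\otimes A)\oplus\fb$, where $A$ is a three-dimensional space with an element $1$ such that $\so(V)=V\otimes1$. The invariant complements of $\h$ are the spaces $V\otimes W$ with $A=\RR1\oplus W$. By equivariance,
\begin{equation}\label{eq:tits}
[u\otimes a,v\otimes a']=(u\times v)\otimes aa'+\langle u,v\rangle\,\varphi(a,a'),\qquad
[B,u\otimes a]=u\otimes\delta(B)a ,
\end{equation}
for a commutative product on $A$, a skew-symmetric map $\varphi\colon A\times A\to\fb$ and a representation $\delta$ of $\fb$ on $A$. The prescribed action of $\so(V)$ says that $1$ is a unit and that $\varphi(1,\cdot)=0$. The Jacobi identity with one argument in $\fb$ shows that each $\delta(B)$ is a derivation.

Call $\g$ \emph{cubic} if $1,a,a^2$ are linearly independent for some $a\in A$, and \emph{quadratic} otherwise.

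\begin{proposition}\label{prop:dichotomy}
Let $d=3$.
\begin{enumerate}
\item[(a)] $\g$ is quadratic if and only if $\RR1$ has a complement $W$ with $WW\subseteq\RR1$. This $W$ is unique, and relative to it $\g=\g(\rho,z,0)$ with $z$ admissible.
\item[(b)] The cubic $(3,2)$-KLAs are the semidirect products $(\so(V)\otimes A)\rtimes_\delta\fb$, where $A\cong\RR[\xi]/(p)$ for a cubic polynomial $p$ and $\delta\colon\fb\to\Der A$ is a homomorphism.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Write $\equiv$ for equality modulo $\RR1$. Let $\g$ be quadratic. By completing the square we find a basis $1,e_1,e_2$ with $e_1^2\equiv e_2^2\equiv0$. Since $(e_1\pm e_2)^2\equiv\pm2e_1e_2$, the product $e_1e_2$ is congruent to a multiple of $e_1+e_2$ and also to a multiple of $e_1-e_2$. Hence $e_1e_2\equiv0$, and we take $W=\spn\{e_1,e_2\}$.

Conversely, given such a $W$, we have $(r1+w)^2\equiv2rw$ for $r\in\RR$ and $w\in W$. So $\g$ is quadratic, and $W\setminus\{0\}=\{a\not\equiv0: a^2\equiv0\}$, which proves uniqueness. If $\delta(B)w=r1+w'$ with $w,w'\in W$, then $0=\delta(B)(w^2)\equiv2rw$, so $\delta(B)$ preserves $W$. Now \eqref{eq:tits} has the form \eqref{eq:bracket} with $\sigma=0$, and Lemma~\ref{lem:jacobi} applies.

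(b) Let $1,a,a^2$ be a basis of $A$ and let $v_1,v_2,v_3$ be an oriented orthonormal basis of $V$. The Jacobi identity for the three elements $v_i\otimes a$ reads $3\varphi(a^2,a)=0$. As $\varphi(1,\cdot)=0$, this forces $\varphi=0$. The Jacobi identity for $v_1\otimes a_1$, $v_2\otimes a_2$, $v_1\otimes a_3$ then reads
\[
v_2\otimes\bigl((a_1a_2)a_3-a_1(a_2a_3)\bigr)=0 .
\]
Thus $A$ is associative and generated by $a$, so $A\cong\RR[\xi]/(p)$, and \eqref{eq:tits} is the bracket of the semidirect product. Conversely, $\so(V)\otimes A$ is a Lie algebra for every commutative associative $A$, and $\Der A$ acts on it by derivations.
\end{proof}

\section{Relative isomorphisms}\label{sec:iso}

As in \cite{FL}, a \emph{weak equivalence} between representations $\rho$ of $\fb$ and $\rho'$ of $\fb'$ is a pair $(\psi,h)$, consisting of a Lie algebra isomorphism $\psi\colon\fb\to\fb'$ and a linear isomorphism $h$ of the representation spaces, such that $\rho'(\psi B)=h\rho(B)h^{-1}$ for all $B\in\fb$.

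\begin{proposition}\label{prop:iso}
Let $d\geq3$.
\begin{enumerate}
\item[(a)] Two Lie algebras $\g(\rho,z,0)$ and $\g(\rho',z',0)$ are relatively isomorphic if and only if there is a weak equivalence $(\psi,h)$ from $\rho$ to $\rho'$ with $z'=\psi(z)/\det h$. In that case $\alpha=h^*\alpha'$.
\item[(b)] For $d=3$, being cubic is invariant under relative isomorphism. Two cubic algebras are relatively isomorphic if and only if there is a weak equivalence $(\psi,h)$ from $\delta$ to $\delta'$ in which $h\colon A\to A'$ is an algebra isomorphism.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $f\colon\g\to\g'$ be an isomorphism which restricts to an automorphism $\eta$ of $\so(V)$. The induced map $\g/\so(V)\to\g'/\so(V)$ shows that $V$ is isomorphic to its twist by $\eta$. Thus $\eta=\Ad(k)$ for some $k\in\GL(V)$. The form $\langle k\cdot,k\cdot\rangle$ is invariant, so we may rescale $k$ to be orthogonal, with $\det k=1$ if $d=3$. By Proposition~\ref{prop:generic} and \eqref{eq:tits}, the map $\Ad(k)\oplus(k\otimes\id_W)\oplus\id_\fb$ is an automorphism of $\g$. Composing $f$ with its inverse, we may assume that $\eta=\id$.

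Now $f$ is a map of $\so(V)$-modules. It restricts to an isomorphism $\psi\colon\fb\to\fb'$, and to a map $\id\otimes h$ on the $V$-isotypical component. For $d=3$, equation \eqref{eq:tits} shows that $h\colon A\to A'$ is an algebra isomorphism and that $(\psi,h)$ is a weak equivalence. Between cubic algebras, any such pair conversely defines an isomorphism. This proves (b).

In (a) the map $h$ sends $W$ to $W'$; for $d=3$ this follows from the uniqueness in Proposition~\ref{prop:dichotomy}(a). The map $\id\oplus(\id\otimes h)\oplus\psi$ preserves brackets exactly when $(\psi,h)$ is a weak equivalence, $\psi(z)=(\det h)z'$ and $\alpha=h^*\alpha'$. By \eqref{eq:alpha}, the last condition follows from the other two.
\end{proof}

\section{Abelian subalgebras of $\gl(2,\RR)$}\label{sec:gl2}

Let $I$ be the identity matrix and put
\[
E_1=\diag(1,0),\qquad E_2=\diag(0,1),\qquad
N=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad
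R=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\]
By the real Jordan form, a nonzero matrix is similar to exactly one matrix $T$ in the list
\begin{equation}\label{eq:T}
t\diag(x,1),\qquad t(I+N),\qquad N,\qquad t(yI+R),
\end{equation}
where $t\neq0$, $|x|\leq1$ and $y\geq0$, with $t>0$ if $x=-1$ or $y=0$. Representatives up to similarity and sign are obtained by requiring $t>0$. Representatives up to similarity and scale are obtained by setting $t=1$, and we denote these by $M$. The lines $\RR M$ thus represent the conjugacy classes of one-dimensional subalgebras.

The centraliser of a nonscalar matrix $S$ is $\spn\{I,S\}$. Hence an abelian subalgebra of dimension greater than one is a plane $P=\spn\{I,S\}$, where $S$ is traceless and is determined up to scale. Up to conjugacy there are three such planes, with $S=E_1-E_2$, $N$ or $R$. The conjugations preserving $P$ fix $I$ and multiply $S$ by those scalars $\kappa$ for which $\kappa S$ is similar to $S$. These are all $\kappa\neq0$ if $S=N$, and $\kappa=\pm1$ otherwise.

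\section{Two-dimensional representations of Bianchi Lie algebras}\label{sec:reps}

From now on $\fb$ is one of the algebras of Appendix~\ref{app}. If it is solvable, it has a basis $B_1,B_2,B_3$ in which $\fa=\spn\{B_1,B_2\}$ is an abelian ideal, and $D$ is the endomorphism $[\,\cdot\,,B_3]$ of $\fa$.

\begin{proposition}\label{prop:reps}
Every real two-dimensional representation $\rho$ of a Bianchi Lie algebra is weakly equivalent to exactly one in Table~\ref{tab:reps}.
\end{proposition}

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.2}
\caption{Two-dimensional representations of Bianchi Lie algebras. The Roman numeral is the type of $\fb$. A range of four labels refers to the four kinds of $T$ or $M$, in the order and with the parameters of \eqref{eq:T}.}\label{tab:reps}
\begin{tabular}{>{\raggedright\arraybackslash}p{4.1cm}ll}
\toprule
Labels & $(\rho(B_1),\rho(B_2),\rho(B_3))$ & Remarks\\
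\midrule
I.1, I.2, I.3 & $(E_1,E_2,0)$, $(I,N,0)$, $(I,R,0)$ &\\
II.1, II.2, II.3 & $(0,E_1,E_2)$, $(0,I,N)$, $(0,I,R)$ &\\
I.4--7, III.12--15 & $(M,0,0)$ &\\
II.4--7 & $(0,0,M)$ &\\
III.8--11, IV.2--5, V.2--5, VI.3--6, VII.1--4 & $(0,0,T)$ & $t>0$ if $c=0$\\
III.3 & $(E_1+yE_2,0,tE_2)$ & $t\neq0$, $|y|\leq1$; $t>0$ if $y=1$\\
III.4 & $(I+xN,0,N)$ & $x\in\RR$\\
III.5, III.6 & $(N,0,tI)$, $(R,0,tI)$ & $t\neq0$\\
III.7 & $(I+yR,0,tR)$ & $t>0$, $y\in\RR$\\
I.8, II.8, III.16, IV.6, V.6, VI.7, VII.5, VIII.2, IX & $(0,0,0)$ &\\
\midrule
III.1 & $(I,N,\diag(-1,1))$ &\\
III.2, IV.1, V.1, VI.1 & $(0,N,\diag(x,x+\lambda))$ & $x\in\RR$; $\lambda=2,1,1,c+1$ in turn\\
VI.2 & $(N,0,\diag(x,x+\lambda))$ & $x\in\RR$; $\lambda=c-1$, $c>0$\\
VIII.1 & an isomorphism onto $\fsl(2,\RR)$ &\\
\bottomrule
\end{tabular}
\end{table}

The proof occupies the next two subsections.

\subsection{Abelian image}

Here $\rho$ factors through $\fb/[\fb,\fb]$, and Lemma~\ref{lem:aut} gives the action of $\Aut\fb$ on this quotient. For types VIII and IX the quotient is zero.

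For types I and II, $\Aut\fb$ acts as the full linear group. The class of $\rho$ is therefore the same thing as the conjugacy class of its image, and Section~\ref{sec:gl2} gives I.1--8 and II.1--8.

For types IV--VII we have $[\fb,\fb]=\fa$. So $\rho$ amounts to the matrix $\rho(B_3)$ up to similarity, and also up to sign if $c=0$. This gives $\rho=0$ and the entries $(0,0,T)$.

For type III, $\rho$ amounts to the commuting pair $(X,Y)=(\rho(B_1),\rho(B_3))$, up to conjugation and the substitutions $(X,Y)\mapsto(rX,Y+r'X)$ with $r\neq0$. If $X=0$, we obtain III.8--11 and III.16. If $X\neq0$ and $Y\in\RR X$, we obtain III.12--15. Otherwise we may assume that $X,Y$ is a basis of one of the three planes $P$. Up to the substitutions, such a basis is the same thing as a nonzero linear form $\ell$ on $P$, namely the one with $\ell(X)=0$ and $\ell(Y)=1$. Under $S\mapsto\kappa S$, each $\ell$ has exactly one of the following normal forms:
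\begin{align*}
(\ell(E_1),\ell(E_2))&=(-y/t,\,1/t)\quad\text{with $|y|\leq1$, and $t>0$ if $y=1$};\\
(\ell(I),\ell(N))&=(-x,\,1)\ \text{ or }\ (1/t,\,0);\\
(\ell(I),\ell(R))&=(1/t,\,0),\ \text{ or }\ (-y/t,\,1/t)\text{ with $t>0$}.
\end{align*}
These are III.3 to III.7, in that order.

\subsection{Nonabelian image}

Two faithful representations with the same image differ by an automorphism of $\fb$. If $\fb$ is simple, then $\rho$ is faithful with perfect image. That image must be $\fsl(2,\RR)$, so $\rho$ is VIII.1.

Let $\fb$ be solvable. By Lie's theorem $\rho(\fb)$ is triangularisable over $\CC$, so $\rho([\fb,\fb])$ is spanned by one nonzero nilpotent matrix. We may assume that this matrix is $N$. Then $\rho(\fb)$ normalises $\RR N$ and is therefore upper triangular. If $\rho$ is faithful, its image consists of all upper triangular matrices, so $\rho$ is III.1.

Otherwise the image is two-dimensional and nonabelian, and its only nonzero abelian ideal is $\RR N$. Hence $\rho(B)=\nu(B)N$ for $B\in\fa$, where $0\neq\nu\in\fa^*$. The matrix $\rho(B_3)$ does not commute with $N$, so its diagonal entries differ. A conjugation fixing $N$ brings it to the form $\diag(x,x+\lambda)$ with $\lambda\neq0$. These formulae define a representation if and only if
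\[
\nu\circ D=\lambda\nu .
\]
So $\lambda$ is a nonzero real eigenvalue of $D$. It equals $2$, $1$, $1$ or $c\pm1$ in types III, IV, V or VI respectively, and the other types have none. Diagonal conjugations rescale $\nu$ at will. Up to scale, $\nu$ is determined by $\lambda$, except in type V, where $\GL(\fa)\subseteq\Aut\fb$ permutes the choices transitively. Thus $(x,\lambda)$ determines the class of $\rho$.

Conversely, $x$ and $x+\lambda$ are the scalars by which any element of $B_3+\fa$ acts on the unique invariant line and on the quotient by it. By Lemma~\ref{lem:aut}, the only identification is therefore $(x,\lambda)\sim(-x,-\lambda)$ for $c=0$, which absorbs VI.2 into VI.1. This gives the remaining entries and proves Proposition~\ref{prop:reps}.\qed

\section{The classification}\label{sec:class}

\subsection{Algebras with $d>3$}\label{sec:classgeneric}

By Propositions~\ref{prop:generic}, \ref{prop:iso}(a) and~\ref{prop:reps}, it remains to fix $\rho$ in Table~\ref{tab:reps} and to classify the admissible elements under the relation $z\sim\psi(z)/\det h$, where $(\psi,h)$ is a weak equivalence from $\rho$ to itself. By \eqref{eq:bracket} and \eqref{eq:alpha}, the classes (I), (II) and (III) correspond to $z=0$, to $0\neq z\in\ker\rho$, and to $\rho(z)\neq0$.

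Let $\mathcal Z$ be the space of admissible elements. In type I, $\mathcal Z=\fb$ if $\tr\rho=0$, and $\mathcal Z=0$ otherwise. In general a nonzero $z\in\mathcal Z$ spans an ideal, so $\mathcal Z=0$ in the simple types. In types II--VII such a $z$ lies in $\fa$, since otherwise $0\neq D\fa=[\fa,z]\subseteq\fa\cap\RR z=0$. For these types, then, \eqref{eq:adm} says that
\begin{equation}\label{eq:eigen}
\tr\rho(B_1)=\tr\rho(B_2)=0\qquad\text{and}\qquad Dz=-\tr\rho(B_3)\,z .
\end{equation}
The eigenspaces of $D$ are listed in Table~\ref{tab:bianchi}.

\begin{lemma}\label{lem:sign}
Let $z,z'\in\mathcal Z$ be nonzero.
\begin{enumerate}
\item[(a)] We have $z'\sim z$ or $z'\sim-z$ if and only if both or neither of $z,z'$ lie in $\ker\rho$.
\item[(b)] If $\rho(z)\neq0$, then $z\sim-z$ if and only if $\det\rho(z)<0$.
\item[(c)] If $\rho(z)=0$, then $z\sim-z$ if and only if $\rho$ is not of the family \textup{IV.1}.
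\end{enumerate}
\end{lemma}

\begin{proof}
Taking $\psi=\id$ and $h$ scalar shows that $z$ is equivalent to its positive multiples.

(a) The condition is clearly necessary, and sufficiency is immediate if $\dim\mathcal Z=1$. Otherwise $\mathcal Z=\fb$ in type I or $\mathcal Z=\fa$ in type V. In both cases Table~\ref{tab:reps} shows that $\rho$ has rank at most one on $\mathcal Z$, so we may rescale $z'$ to get $\rho(z')=\rho(z)$. Some linear automorphism of $\mathcal Z$ then preserves $\rho|_{\mathcal Z}$ and sends $z$ to $z'$. Extended by $B_3\mapsto B_3$ in type V, it is an automorphism $\psi$ of $\fb$ with $\rho\circ\psi=\rho$.

(b) Put $Z=\rho(z)$. The form $\alpha$ is nonzero and has determinant $\det Z$. If $\det Z\geq0$, then $\alpha$ is semidefinite and so is not congruent to $-\alpha$, whence $z\not\sim-z$. Let $\det Z<0$, so that $\tr Z^2=-2\det Z\neq0$. Each $X\in\rho(\fb)$ satisfies $[X,Z]=(\tr X)Z$. Multiplying by $Z$ and taking traces gives $\tr X=0$, so $X$ commutes with $Z$. Thus $(\id,Z)$ is a weak equivalence, and it multiplies $z$ by a negative number.

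(c) By (a) we may assume that $z$ is $B_1$ or $B_2$. It suffices to find an automorphism of $\fb$ which reverses $z$ and preserves $\rho$. If $D$ is diagonal, reverse $z$ and fix the other two basis vectors. If $\rho(\fa)=0$, reverse $B_1$ and $B_2$ and fix $B_3$. By \eqref{eq:eigen} and Table~\ref{tab:reps}, this leaves only IV.1, with $z=B_1$.

For IV.1, let $(\psi,h)$ be any weak equivalence from $\rho$ to itself. Then $\psi|_\fa$ commutes with $D=I+N$, so it equals $rI+r'N$. Hence $hNh^{-1}=\rho(\psi B_2)=rN$, which forces $h$ to be upper triangular with $h_{11}=rh_{22}$. So $\psi(z)/\det h=z/h_{22}^2$ is a positive multiple of $z$.
\end{proof}

Table~\ref{tab:z} is now read off from Table~\ref{tab:reps}. It lists the representations of type I with $\tr\rho=0$ and those of types II--VI for which \eqref{eq:eigen} has a nonzero solution. For each of them it gives one nonzero $z\in\mathcal Z$ inside $\ker\rho$ and one outside, whenever these exist, with both signs when Lemma~\ref{lem:sign} requires it. In class (III), $\rho(z)$ is $\diag(-1,1)$, $\pm N$ or $\pm R$, and only the first of these has negative determinant. This proves Theorem~\ref{thm:A}.\qed

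\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\caption{Classes (II) and (III). A subscript is a condition imposed in addition to those of Table~\ref{tab:reps}, and $\pm$ indicates two entries.}\label{tab:z}
\begin{tabular}{lrl}
\toprule
Class & $z$ & Representations\\
\midrule
(II) & $B_2$ & I.4$_{x=-1}$,\ I.6,\ I.7$_{y=0}$\\
& $B_1$ & I.8,\ II.4$_{x=-1}$,\ II.6,\ II.7$_{y=0}$,\ II.8\\
& $B_1$ & III.2$_{x=-1}$,\ III.8$_{x=-1}$,\ III.10,\ III.11$_{y=0}$,\ III.16\\
& $B_2$ & III.3$_{t=-2,\,y=-1}$,\ III.5$_{t=-1}$,\ III.6$_{t=-1}$,\ III.8$_{t(x+1)=-2}$,\ III.9$_{t=-1}$,\ III.11$_{ty=-1}$\\
& $\pm B_1$ & IV.1$_{x=-1}$\\
& $B_1$ & IV.2$_{t(x+1)=-1}$,\ IV.3$_{2t=-1}$,\ IV.5$_{2ty=-1}$\\
& $B_1$ & V.1$_{x=-1}$,\ V.2$_{t(x+1)=-1}$,\ V.3$_{2t=-1}$,\ V.5$_{2ty=-1}$\\
& $B_1$ & VI.1$_{x=-c}$,\ VI.3$_{t(x+1)=1-c}$,\ VI.4$_{2t=1-c}$,\ VI.6$_{2ty=1-c}$\\
& $B_2$ & VI.2$_{x=-c}$,\ VI.3$_{t(x+1)=-1-c}$,\ VI.4$_{2t=-1-c}$,\ VI.6$_{2ty=-1-c}$\\
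\midrule
(III) & $B_1$ & I.4$_{x=-1}$,\ III.12$_{x=-1}$\\
& $\pm B_1$ & I.6,\ I.7$_{y=0}$,\ III.14,\ III.15$_{y=0}$,\ VI.2$_{x=1-c}$\\
& $\pm B_2$ & III.2$_{x=-2}$,\ V.1$_{x=-1}$,\ VI.1$_{x=-1-c}$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Algebras with $d=3$}

Each of the conditions (I)--(III) implies $WW\subseteq\RR1$. By Proposition~\ref{prop:dichotomy}(a), these three classes are therefore disjoint and together consist of the quadratic algebras. Section~\ref{sec:classgeneric} classifies them without change.

If some $V\otimes W$ is an ideal, then $\varphi=0$, and a quadratic algebra with $\varphi=0$ is a split abelian extension. So every algebra in class (IV) is cubic. It remains to show that the cubic algebras are in class (IV) and to classify them.

By the Chinese remainder theorem, $A=\RR[\xi]/(p)$ is isomorphic to one of
\[
\RR^3,\qquad\RR\times\CC,\qquad\RR\times\RR[\xi]/(\xi^2),\qquad\RR[\xi]/(\xi^3),
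\]
according to the pattern of the roots of $p$. These are distinguished by their idempotents and nilpotents. We may thus take $p$ from the table below and let $W$ be the ideal generated by $\xi$. Let $\sigma$ be the product on $W$, and put $\sigma_{ij}=e_ie_j$. The derivations of $A$ are the maps $q\,\partial_\xi$ with $p\mid qp'$, that is, with $q$ vanishing at every complex root of $p$. They kill $1$ and preserve $W$, so we regard them as matrices acting on $W$.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{llll}
\toprule
p & (e_1,e_2) & (\sigma_{11},\sigma_{12},\sigma_{22}) & \Der A\\
\midrule
\xi^3-\xi & (\xi^2,\xi) & (e_1,e_2,e_1) & 0\\
\xi^3+\xi & (-\xi^2,\xi) & (e_1,e_2,-e_1) & 0\\
\xi^3-\xi^2 & (\xi^2,\xi-\xi^2) & (e_1,0,0) & \RR\diag(0,1)\\
\xi^3 & (\xi^2,\xi) & (0,0,e_1) & \spn\{\diag(2,1),N\}\\
\bottomrule
\end{array}
\]
By Proposition~\ref{prop:dichotomy}(b), the cubic algebras are the algebras $\g(\rho,0,\sigma)$ with $\sigma$ as above and $\rho(\fb)\subseteq\Der A$. In each of them $V\otimes W$ is a nonabelian ideal. Split abelian extensions are quadratic, so by Proposition~\ref{prop:iso}(b) every cubic algebra is in class (IV).

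\begin{lemma}
Two cubic algebras are relatively isomorphic if and only if they have the same $A$ and their representations on $W$ are weakly equivalent.
\end{lemma}

\begin{proof}
Necessity follows from Proposition~\ref{prop:iso}(b), because $W\cong A/\RR1$ as a $\fb$-module. Conversely, let $(\psi,h)$ be a weak equivalence between representations $\rho,\rho'$ with values in $\Der A$. We must replace $h$ by an automorphism of $A$. If $\rho=0$, the identity will do. It will also do in the first three rows, where a derivation is determined by its trace and hence $\rho'\circ\psi=\rho$.

In the last row, every nonzero derivation $X$ satisfies $\ker\bigl(X-\frac23(\tr X)I\bigr)=\RR e_1$. So if $\rho\neq0$, then $h$ is upper triangular. After multiplying $h$ by a scalar we have $h_{11}=h_{22}^2$, and $h$ is then the restriction of the automorphism $\xi\mapsto h_{22}\xi+h_{12}\xi^2$.
\end{proof}

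There is thus exactly one algebra for each $A$ and each $\rho$ in Table~\ref{tab:reps} whose image is conjugate to a subalgebra of $\Der A$. If $\rho=0$, all four rows qualify. If $\rho\neq0$, the third row requires the image $\RR\diag(0,1)$. The fourth row requires the image $\RR\diag(\frac12,1)$, or $\RR N$, or the whole of the nonabelian algebra $\Der A$. Comparing the actions on the invariant line and on the quotient, we see that the last case occurs for III.2, IV.1, V.1, VI.1 and VI.2 precisely when $x=2(x+\lambda)$. In the fourth row we interchange $e_1$ and $e_2$ when the image is $0$ or $\RR\diag(\frac12,1)$, which turns $\sigma$ into $(e_2,0,0)$. The result is Table~\ref{tab:sigma}, and Theorem~\ref{thm:B} is proved.\qed

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\caption{Class (IV). Each $\sigma$ in a row is paired with each representation in that row.}\label{tab:sigma}
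\begin{tabular}{ll}
\toprule
$(\sigma_{11},\sigma_{12},\sigma_{22})$ & Representations\\
\midrule
$(e_1,e_2,\pm e_1)$,\ $(e_1,0,0)$,\ $(e_2,0,0)$ & I.8, II.8, III.16, IV.6, V.6, VI.7, VII.5, VIII.2, IX\\
$(e_1,0,0)$ & I.4, II.4, III.8, III.12, IV.2, V.2, VI.3, VII.1, all with $x=0$\\
$(e_2,0,0)$ & the same eight families, with $x=\frac12$\\
$(0,0,e_1)$ & I.6, II.6, III.10, III.14, IV.4, V.4, VI.5, VII.3\\
$(0,0,e_1)$ & III.2$_{x=-4}$, IV.1$_{x=-2}$, V.1$_{x=-2}$, VI.1$_{x=-2(1+c)}$, VI.2$_{x=2(1-c)}$\\
\bottomrule
\end{tabular}
\end{table}

\appendix
\section{The Bianchi Lie algebras}\label{app}

By Bianchi's classification \cite{B}, a three-dimensional real Lie algebra is isomorphic to exactly one of the following: $\fsl(2,\RR)$ (type VIII), $\so(3)$ (type IX), or a solvable algebra $\fb=\fa\oplus\RR B_3$. In the solvable case $\fa=\spn\{B_1,B_2\}$ is abelian and $[B,B_3]=DB$ for $B\in\fa$, with $D$ as in Table~\ref{tab:bianchi}. The bases are those of \cite{FL}.

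\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.15}
\caption{The solvable Bianchi Lie algebras.}\label{tab:bianchi}
\begin{tabular}{lll}
\toprule
Type & $D$ & Real eigenspaces (eigenvalues)\\
\midrule
I & $0$ & $\fa$ $(0)$\\
II & $N$ & $\RR B_1$ $(0)$\\
III & $\diag(0,2)$ & $\RR B_1$ $(0)$,\ $\RR B_2$ $(2)$\\
IV & $I+N$ & $\RR B_1$ $(1)$\\
V & $I$ & $\fa$ $(1)$\\
VI$_c$, $0\leq c\neq1$ & $\diag(c-1,c+1)$ & $\RR B_1$ $(c-1)$,\ $\RR B_2$ $(c+1)$\\
VII$_c$, $c\geq0$ & $cI-R$ & none\\
\bottomrule
\end{tabular}
\end{table}

\begin{lemma}\label{lem:aut}
In types \textup{I} and \textup{II}, $\Aut\fb$ induces all of $\GL(\fb/[\fb,\fb])$. In types \textup{III--VII}, the automorphisms are the linear maps $\psi$ with
\[
\psi|_\fa=g\in\GL(\fa),\qquad \psi(B_3)\in sB_3+\fa,\qquad gD=sDg .
\]
Here $s=1$, except in types \textup{VI}$_0$ and \textup{VII}$_0$, where $s=\pm1$ and both signs occur. In type \textup{III}, $g$ ranges over the invertible diagonal matrices.
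\end{lemma}

\begin{proof}
Type I is clear. In type II, any two elements that are independent modulo $B_1$ can serve as $B_2$ and $B_3$, with their bracket as $B_1$. In types III--VII the matrix $D$ is not nilpotent, so $\fa$ is the set of $\ad$-nilpotent elements and every automorphism preserves it. Preservation of the bracket is then the condition $gD=sDg$. It has an invertible solution $g$ exactly when $sD$ is similar to $D$, that is, when $s=1$, or when $s=-1$ and $\tr D=0$. In type III it says that $g$ commutes with $\diag(0,2)$.
\end{proof}

\end{document}
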